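\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lemma}[Defn]{Lemma}
\newtheorem{prop}[Defn]{Proposition}
\newtheorem{theorem}[Defn]{Theorem}
\newtheorem{Corollary}[Defn]{Corollary}
\newtheorem{main}{Theorem}
\theoremstyle{remark}
\newtheorem{Example}[Defn]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Nil}{\mathbf{N}}
\newcommand{\Fin}{\mathbf{Fin}_\ast}
\newcommand{\Aug}{\mathfrak{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\op}{\mathsf{o}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cre}{cr}
\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\Div}{Div}

\title[The exact range of comparison]{The exact range of comparison for polynomial functors over free nilpotent groups}
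\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim proved that free groups and free nilpotent groups of class $c$ carry the same polynomial functors of degree at most $d$ exactly when $d\le c$. We extend this comparison to higher extension groups and find its exact range, for every pair of nilpotency classes and every commutative ground ring. Over $\Z$, the Ext groups between functors of degree at most $d$ agree through cohomological degree $i\ge2$ if and only if $c\ge 2^{i-2}d$. Over a field of characteristic $p>0$, and for $d\le c$, they agree through degree $(2p-3)(\lfloor\log_p(c/d)\rfloor+1)+1$ and no further. For the categories defined by mod $p$ dimension subgroups, we determine over every ring both the degrees in which the polynomial functors agree and the range in which their Ext groups agree. In particular, Kim's two-sided estimate in the modular case is replaced by an equality.
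\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivating questions}
Fix a nonzero commutative ring $\kk$. By a $\cC$-module we mean a functor from a small category $\cC$ to $\kk$-modules. If $\cC$ has a zero object and finite coproducts, cross effects define the polynomial degree of $\cC$-modules and of $\cC^{\op}$-modules. Let $\xi:\cC\to\cD$ preserve finite coproducts. Following Kim \cite{Kim}, write $\Gamma(\xi)$ for the set of $d$ such that $\xi^\ast$ is an equivalence between the categories of modules of degree at most $d$.

Let $\Nil_c$ be the category of the groups $F/\gamma_{c+1}(F)$, where $F$ is free of finite rank, and let $\Nil_\infty=\mathbf F$ be the category of the groups $F$ themselves. Using the mod $p$ dimension subgroup $D_{c+1,p}$ in place of $\gamma_{c+1}$ gives a category $\Nil_{c,p}$. Extending work of Baues and Pirashvili \cite{BP} in class at most $2$, Kim proved \cite[Theorem 6]{Kim} that
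\begin{equation}\label{eq:kim1}
\Gamma(\Nil_{c'}\to\Nil_c)=[c]:=\{0,\dots,c\}\qquad(c<c'\le\infty).
\end{equation}
When $\kk$ is a field of characteristic $p$, he also proved \cite[Theorems 7 and 9]{Kim} that
\begin{equation}\label{eq:kim2}
[c]\subset\Gamma(\Nil_c\to\Nil_{c,p})\subset[p^{\lfloor\log_pc\rfloor+1}-1],
\qquad \Gamma(\Nil_{c',p}\to\Nil_{c,p})=[c].
\end{equation}

Functor cohomology is computed in the category of \emph{all} modules, whose projective objects are rarely polynomial. Consider the comparison maps
\[
\theta^i(M,N):\Ext^i_{\cD}(M,N)\longrightarrow\Ext^i_{\cC}(\xi^\ast M,\xi^\ast N).
\]
Modules of degree at most $d$ are closed under extensions, so $d\in\Gamma(\xi)$ makes $\theta^0$ and $\theta^1$ bijective on them. It does not control $\theta^i$ for $i\ge2$. This leaves two questions about the functors in \eqref{eq:kim1} and \eqref{eq:kim2}.
\begin{enumerate}
\item[(A)] Up to which cohomological degree is $\theta^i$ bijective on modules of degree at most $d$?
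\item[(B)] What are the exact sets $\Gamma(\xi)$ in \eqref{eq:kim2}, for an arbitrary ring $\kk$?
\end{enumerate}
We answer both.

\subsection{Main results}
Let $1\le d\le c<c'\le\infty$. For a prime $p$, put
\[
r_p=\lfloor\log_p(c/d)\rfloor+1 ,
\]
which is the least $r$ with $dp^r>c$. Let $m_p$ be the least multiple of $p^{r_p}$ greater than $c$. With the convention $\min\varnothing=\infty$, set
\begin{equation}\label{eq:e}
e=\min\{(2p-3)r_p\mid p\text{ is not invertible in }\kk,\ m_p\le c'\}.
\end{equation}

\begin{main}[see Section \ref{sec:nil}]\label{thm:A}
Let $\xi:\Nil_{c'}\to\Nil_c$ with $1\le d\le c<c'\le\infty$, and let $M,N$ be $\Nil_c$-modules with $\deg N\le d$.
\begin{enumerate}
\item If $\deg M\le d$, then $\theta^i(M,N)$ is bijective for $i\le e+1$. If $e<\infty$, then $\theta^{e+2}$ is not injective for some such pair.
\item If $M$ is arbitrary, then $\theta^i(M,N)$ is bijective for $i\le e$ and injective for $i=e+1$. If $e<\infty$, then $\theta^{e+1}$ is not surjective for some such pair.
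\end{enumerate}
If instead $d>c$, then $\theta^1$ is not surjective for some pair of modules of degree at most $d$. All these statements hold for $\xi^{\op}$, with the conditions on $M$ and $N$ exchanged.
\end{main}

For example, if $\kk$ is a $\Q$-algebra and $d\le c$, then all the Ext groups agree. If $\kk$ is a field of characteristic $p>0$, then $e=(2p-3)r_p$ when $c'\ge m_p$, and $e=\infty$ otherwise. Over the integers the answer takes the following form.

\begin{Corollary}\label{cor:Z}
Suppose that $2$ is not invertible in $\kk$, and let $c,d\ge1$ and $i\ge2$. The maps $\theta^0,\dots,\theta^i$ for $\mathbf F\to\Nil_c$ are bijective on all modules of degree at most $d$ if and only if $c\ge2^{i-2}d$.
\end{Corollary}

\subsection{The modular case}
Fix a prime $p$, and let
\[
a=\min\{s\ge0\mid p^s\kk=p^{s+1}\kk\}\in\mathbb N\cup\{\infty\}.
\]
Thus $a=0$ means that $p$ is invertible. If the characteristic of $\kk$ is a power of $p$, then it equals $p^a$. We write $\gcd(m,p^\infty)$ for the largest power of $p$ dividing $m$. The next theorem answers (B).

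\begin{main}[see Section \ref{sec:gamma}]\label{thm:B}
Let $c\ge1$.
\begin{enumerate}
\item For $c\le c'\le\infty$,
\[
\Gamma(\Nil_{c'}\to\Nil_{c,p})=
\begin{cases}
\{0\}&\text{if $\operatorname{char}\kk$ is not a power of $p$},\\
[\,p\lfloor c/p\rfloor+p-1\,]&\text{if $\operatorname{char}\kk=p$ and $c'=c$},\\
[\,\lfloor c/p^{a-1}\rfloor\,]&\text{otherwise}.
\end{cases}
\]
\item For $c<c'<\infty$, the set $\Gamma(\Nil_{c',p}\to\Nil_{c,p})$ is $\mathbb N$ if $a=0$. If $a\ge1$, it consists of the $d$ such that $d<m/\gcd(m,p^{a-1})$ for all $m$ with $c<m\le c'$.
\end{enumerate}
\end{main}

For $\kk=\mathbb F_2$ we get $\Gamma(\Nil_4\to\Nil_{4,2})=[5]$, strictly between the bounds $[4]$ and $[7]$ of \eqref{eq:kim2}. For these functors, question (A) has only two possible answers.

\begin{main}[see Section \ref{sec:modext}]\label{thm:C}
Let $\xi$ be one of the functors in Theorem \ref{thm:B}, and let $1\le d\in\Gamma(\xi)$.
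\begin{enumerate}
\item Suppose that $\xi$ is $\Nil_{c',p}\to\Nil_{c,p}$, and that either $a=0$ or $d<m/\gcd(m,p^\infty)$ for all $c<m\le c'$. Then $\theta^i(M,N)$ is bijective for all $i$ and all $M$, provided that $\deg N\le d$.
\item In every other case, $\theta^2$ is not injective for some pair of modules of degree at most $d$.
\end{enumerate}
The same holds for $\xi^{\op}$, with the conditions on $M$ and $N$ exchanged.
\end{main}

\subsection{Method and earlier work}
Kim characterizes $\Gamma(\xi)$ by comparing the kernel of $\kk\cC\to\kk\cD$ with his polynomiality ideals \cite[Theorem 5.13]{Kim}. We apply the cotriple approximation of Johnson and McCarthy \cite{JM} to the same kernel. The connectivity of the resulting complex determines the range in (A). We compute it by passing from group rings to the layers of a central series, and then to stable derived functors of Lie powers.

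Djament, Pirashvili and Vespa \cite{DPV} showed that Ext groups between polynomial $\mathbf F$-modules can be computed among modules of bounded degree, and we use their theorem. The corresponding question for additive categories, which include $\Nil_1$, was studied in \cite{Pir,Dja}. In particular, for $c=1$ both the failure in cohomological degree $3$ and the agreement over $\Q$ follow from those papers. Schwede \cite{Schw} related the cohomology of an algebraic theory to a ring spectrum, and deduced from Curtis's theorem \cite{Cur} that the ring spectra for nilpotent groups approach the sphere spectrum at a logarithmic rate. This anticipates the logarithmic lower bound for $d=1$. For the relation between nilpotency and Goodwillie calculus, see also \cite{BD}. The fact about Lie powers that we need is classical \cite{six,Schl,Mik}. We include a proof by the method of Ivanov, Romanovskii and Semenov \cite{IRS}.

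Section \ref{sec:crit} proves the general criterion. Sections \ref{sec:central} and \ref{sec:lie} treat central extensions and Lie powers. The main theorems are proved in Sections \ref{sec:nil} and \ref{sec:mod}.

\section*{Notation}
\begin{itemize}
\item Complexes are chain complexes, non-negatively graded unless shifted. We put $\conn M=\min\{i\mid H_iM\ne0\}$, and call $M$ \emph{$e$-connective} if $\conn M\ge e$. Simplicial modules are regarded as complexes by normalization.
\item $\Aug(G)$ is the augmentation ideal of a group $G$ over the ring in use.
\item $v_p$ is the $p$-adic valuation. We use $v_p\binom{p^j}{t}=j-v_p(t)$ for $1\le t\le p^j$.
\item Except in Section \ref{sec:gamma}, an integer $d\ge1$ is fixed.
\end{itemize}

\section{A comparison criterion}\label{sec:crit}

The aim of this section is to reduce (A) to a question of connectivity. Let $\cC$ be a small category with a zero object and finite coproducts $\vee$.

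\subsection{Recollections on the cotriple approximation}
A functor on $\cC^{q}$ is \emph{multireduced} if it vanishes whenever one argument is zero. The cross effect $\cre_qM$ is the multireduced summand of $M(X_1\vee\dots\vee X_q)$, and $\deg M\le d$ means that $\cre_{d+1}M=0$. The coproduct is left adjoint to the diagonal $\Delta$. Hence $\cre_q$ is right adjoint to the functor $\Delta^\ast$ from multireduced functors to $\cC$-modules. Both are exact, which gives the usual form of Pirashvili's vanishing lemma:
\begin{equation}\label{eq:vanish}
\Ext^\ast_{\cC}(\Delta^\ast B,N)=0\quad\text{if $B$ is multireduced on $\cC^{d+1}$ and $\deg N\le d$.}
\end{equation}
The comonad $\bot=\Delta^\ast\cre_{d+1}$ defines the complex
\[
TM=(M\leftarrow\bot M\leftarrow\bot^2M\leftarrow\cdots)
\]
of \cite{JM}, with $M$ in degree $0$. If $M$ is a complex, $TM$ denotes the total complex. For a module $M$, let $Q_dM$ be its largest quotient of degree at most $d$.

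\begin{Lemma}\label{lem:T}
\leavevmode
\begin{enumerate}
\item $T$ is exact and preserves quasi-isomorphisms. It commutes with extension of scalars, and with restriction along functors preserving finite coproducts.
\item The homology modules of $TM$ have degree at most $d$. If $M$ is $e$-connective, then so is $TM$, and $H_eTM=Q_dH_eM$.
\item For modules $M,N$ with $\deg N\le d$, the map $M\to TM$ induces an isomorphism $\Hom(TM,N[i])\cong\Ext^i_{\cC}(M,N)$, where $\Hom$ is taken in the derived category.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (1) holds because cross effects are images of natural idempotents defined by the coproduct. The unit of the adjunction contracts $\cre_{d+1}TM$, so the homology has degree at most $d$. For a module $M$, it follows from this and \eqref{eq:vanish} that $H_0TM=Q_dM$. Exactness gives the rest of (2). Finally, \eqref{eq:vanish} applies to every term of $TM/M$, which proves (3).
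\end{proof}

\subsection{The criterion}
Let $\cD$ also have a zero object and finite coproducts. Let $\xi:\cC\to\cD$ be a full functor which is the identity on objects and preserves finite coproducts. Put $P^{\cC}_X=\kk\cC(X,-)$, and define $K_X$ by the exact sequence
\begin{equation}\label{eq:K}
0\to K_X\to P_X^{\cC}\to\xi^\ast P_X^{\cD}\to0 .
\end{equation}

\begin{Defn}
We set $e_d(\xi)=\min_X\conn TK_X$.
\end{Defn}

\begin{theorem}\label{thm:crit}
Let $d\in\Gamma(\xi)$ and $e=e_d(\xi)$. Let $M,N$ range over $\cD$-modules with $\deg N\le d$.
\begin{enumerate}
\item The map $\theta^i(M,N)$ is bijective for $i\le e$ and injective for $i=e+1$. If $e<\infty$, then $\theta^{e+1}$ is not always surjective.
\item Suppose that $e<\infty$ and that $H_eTK_X\to H_eTP^{\cC}_X$ is zero for all $X$. Then, for $\deg M\le d$, the map $\theta^{e+1}$ is always bijective and $\theta^{e+2}$ is not always injective.
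\end{enumerate}
The hypothesis of \textup{(2)} is automatic if $e=0$.
\end{theorem}
\begin{proof}
The functor $\xi^\ast$ is exact and fully faithful. Let $\xi_\ast$ be its right adjoint, and put $N^t=(R^t\xi_\ast)(\xi^\ast N)$. Then $N^0=N$, and
\[
N^t(X)=\Ext^t_{\cC}(\xi^\ast P^{\cD}_X,\xi^\ast N).
\]
The maps $\theta^i$ are edge maps of the Grothendieck spectral sequence
\[
\Ext^s_{\cD}(M,N^t)\Longrightarrow\Ext^{s+t}_{\cC}(\xi^\ast M,\xi^\ast N).
\]
Every map $P^{\cC}_X\to\xi^\ast N$ kills $K_X$. Hence \eqref{eq:K} and Lemma \ref{lem:T} give
\[
N^t(X)\cong\Ext_{\cC}^{t-1}(K_X,\xi^\ast N)\cong\Hom(TK_X,\xi^\ast N[t-1])\qquad(t\ge1).
\]
So $N^t=0$ for $0<t\le e$, and $\theta^i$ is bijective for $i\le e$.

Assume from now on that $e<\infty$. We have $N^{e+1}(X)=\Hom_{\cC}(H_eTK_X,\xi^\ast N)$, and an exact sequence
\begin{multline}\label{eq:five}
0\to\Ext^{e+1}_{\cD}(M,N)\xrightarrow{\theta^{e+1}}\Ext^{e+1}_{\cC}(\xi^\ast M,\xi^\ast N)\xrightarrow{\ \beta\ }\Hom_{\cD}(M,N^{e+1})\\
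\to\Ext^{e+2}_{\cD}(M,N)\xrightarrow{\theta^{e+2}}\Ext^{e+2}_{\cC}(\xi^\ast M,\xi^\ast N).
\end{multline}
Choose $X$ with $H_eTK_X\neq0$. As $d\in\Gamma(\xi)$, there is an $N$ of degree at most $d$ with $\xi^\ast N\cong H_eTK_X$. Then $N^{e+1}(X)\ne0$, so $\theta^{e+1}(P_X^{\cD},N)$ is not surjective. This proves (1).

For (2), we first show that $\beta=0$ when $\deg M\le d$. The map $\beta(\alpha)$ sends an element $x\in M(X)$, viewed as a morphism $P^{\cD}_X\to M$, to the pullback $x^\ast\alpha$. By the hypothesis and \eqref{eq:K}, the map
\[
Z:=\tau_{\le e}TP_X^{\cC}\longrightarrow\tau_{\le e}T\xi^\ast P^{\cD}_X
\]
is a quasi-isomorphism. Since $x$ factors through $Q_dP^{\cD}_X$, the class $x^\ast\alpha$ comes from $\Hom(Z,\xi^\ast N[e+1])$. The cone of $TP^{\cC}_X\to Z$ is $(e+2)$-connective, so this group embeds in
\[
\Hom(TP_X^{\cC},\xi^\ast N[e+1])=\Ext^{e+1}_{\cC}(P_X^{\cC},\xi^\ast N)=0 .
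\]
Thus $\beta=0$. By \eqref{eq:five}, $\theta^{e+1}$ is bijective and $\ker\theta^{e+2}\cong\Hom_{\cD}(M,N^{e+1})$.

Next, $\deg N^{e+1}\le d$. Indeed, if $\bar P_X$ is the reduced part of $\xi^\ast P^{\cD}_X$, then
\[
\cre_{d+1}N^{e+1}(X_1,\dots,X_{d+1})=\Ext^{e+1}_{\cC}(\bar P_{X_1}\otimes\dots\otimes\bar P_{X_{d+1}},\xi^\ast N),
\]
which vanishes by \eqref{eq:vanish}. For the module $N$ chosen above and $M=N^{e+1}$, we obtain $\ker\theta^{e+2}\ne0$.

Finally, $Q_dP^{\cC}_X$ comes from $\cD$ because $d\in\Gamma(\xi)$. So $K_X\to Q_dP_X^{\cC}$ is zero, which is the last assertion.
\end{proof}

\subsection{Opposite categories}
In the next lemma, a degree bound of $\infty$ imposes no condition.

\begin{Lemma}\label{lem:dual}
Let $h\ge0$ and $d_1,d_2\in\mathbb N\cup\{\infty\}$. Consider the statements that, whenever $\deg M\le d_1$ and $\deg N\le d_2$,
\begin{enumerate}
\item $\theta^i(M,N)$ is bijective for $i\le h$;
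\item $\theta^i(M,N)$ is bijective for $i\le h$ and injective for $i=h+1$.
\end{enumerate}
Each holds for $(\xi,d_1,d_2)$ if and only if it holds for $(\xi^{\op},d_2,d_1)$.
\end{Lemma}
\begin{proof}
The exact functor $M^\vee=\Hom_{\Z}(M,\Q/\Z)$ reverses variance, preserves degree bounds and commutes with restriction. It is adjoint to itself, and this identifies $\theta^i(M',M^\vee)$ with $\theta^i(M,M'^\vee)$. So a statement for $\xi$ gives the statement for $\xi^{\op}$ whenever the second argument is the dual of a module of degree at most $d_1$.

Any $\cD^{\op}$-module $N'$ of degree at most $d_1$ embeds in such a dual, namely $N'^{\vee\vee}$, and the quotient has degree at most $d_1$. Compare the two long exact Ext sequences of this embedding, by induction on $i$. If $\theta^{i-1}$ is always bijective and $\theta^i$ is injective on duals, the four lemma shows that $\theta^i$ is always injective. If $\theta^i$ is also surjective on duals, a second application shows that it is always surjective. The converse is symmetric.
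\end{proof}

It is therefore enough to prove Theorems \ref{thm:A} and \ref{thm:C} for $\xi$.

\section{Central extensions}\label{sec:central}

We now show how to estimate $e_d(\xi)$ from a central series. We work on the category $\Fin$ of finite pointed sets, over a subring $R$ of $\Q$. A functor is \emph{reduced} if it is trivial on the point. We write $\tilde R[Y]=R[Y]/R[\ast]$.

\subsection{Detecting connectivity on spheres}
For $n\ge1$, an \emph{$n$-bouquet} is a finite wedge of copies of the simplicial set $S^n=\Delta^n/\partial\Delta^n$. A complex $M$ of $\Fin$-modules is evaluated on a bouquet $W$ degreewise, and $M(W)$ is the total complex.

Let $B$ be multireduced in $q$ variables and let $W_1,\dots,W_q$ be $n$-bouquets. Then $B(W_1,\dots,W_q)$ is $qn$-connective. This follows from the Eilenberg--Zilber theorem, because the multisimplicial module vanishes when any index is less than $n$. In particular,
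\begin{equation}\label{eq:close}
(TM/M)(W)\text{ is $((d+1)n+1)$-connective for every $n$-bouquet $W$.}
\end{equation}
Put
\[
\partial_j^nM=\cre_jM(S^n,\dots,S^n)[-jn].
\]
This complex is $0$-connective, and it is a summand of $M(S^n\vee\dots\vee S^n)[-jn]$.

\begin{Lemma}\label{lem:detect}
Let $M$ be a reduced complex and $n\ge\max(e,1)$. Then $TM$ is $e$-connective if and only if $\partial^n_jM$ is $e$-connective for $1\le j\le d$.
\end{Lemma}
\begin{proof}
By \eqref{eq:close}, $H_i\partial_j^nM\cong H_i\partial_j^nTM$ for $i<n$ and $j\le d$. There is a first quadrant spectral sequence
\[
H_s\partial^n_j(H_tTM)\Longrightarrow H_{s+t}\partial^n_jTM,
\]
which proves the forward implication.

Conversely, suppose that $t=\conn TM<e$. The module $H=H_tTM$ is reduced and has some degree $j$ with $1\le j\le d$. Its top cross effect is nonzero and sends wedges to direct sums in each variable. Hence
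\[
\cre_jH(Y_1,\dots,Y_j)\cong V\otimes\tilde R[Y_1]\otimes\dots\otimes\tilde R[Y_j],\qquad V=\cre_jH(S^0,\dots,S^0)\neq0 .
\]
The spectral sequence gives $H_t\partial_j^nM\cong H_0\partial^n_jH=V\ne0$.
\end{proof}

Call a map of reduced complexes \emph{close} if its cone is $(d+1)n$-connective on every $n$-bouquet, for every $n\ge1$. This is a version of Goodwillie's agreement to order $d$ \cite{Goo}. By \eqref{eq:close}, the map $M\to TM$ is close. Applying Lemma \ref{lem:detect} to the cone, with $e=n$ for each $n$, gives the following.

\begin{Corollary}\label{cor:close}
$T$ sends close maps to quasi-isomorphisms.
\end{Corollary}

\subsection{From central subgroups to group rings}

\begin{prop}\label{prop:central}
Let $1\to A\to G'\to G\to1$ be a central extension of reduced functors from $\Fin$ to groups, and let $K=\ker(R[G']\to R[G])$. If $T(R\otimes A)$ is $e$-connective, with $e$ finite, then $TK$ is $e$-connective and $H_eTK$ surjects onto $H_eT(R\otimes A)$.
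\end{prop}
\begin{proof}
We have $K=R[G']\otimes_{R[A]}\Aug(A)$. So the surjection $h:\Aug(A)\to R\otimes A$, $u-1\mapsto u$, factors as
\begin{equation}\label{eq:h}
\Aug(A)\to K\to R\otimes_{R[A]}\Aug(A)=R\otimes A .
\end{equation}
This settles the case $e=0$. Let $e\ge1$.

We claim that $T\Aug(A)$ is $e$-connective and that $H_eTh$ is bijective. Let $A'$ be the functor to simplicial $R$-modules corresponding to $T(R\otimes A)$ under the Dold--Kan correspondence. There is a commutative square
\[
\begin{array}{ccc}
\Aug(A)&\xrightarrow{\ h\ }&R\otimes A\\
\downarrow&&\downarrow\\
\Aug(A')&\xrightarrow{\ h'\ }&A'.
\end{array}
\]
The right vertical map is close. To see that the left one is close, let $W$ be an $n$-bouquet. The map $A(W)\to R\otimes A(W)$ is the $R$-localization of a connected simplicial abelian group, so it is an $R$-homology isomorphism of spaces. By \eqref{eq:close}, the map from $R\otimes A(W)$ to the diagonal of $A'(W)$ is $(d+1)n$-connected. Since $\Aug(-)$ computes reduced $R$-homology, the left map is close too.

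For a finite pointed set $Y$, the space $A'(Y)$ is $(e-1)$-connected, and its homotopy groups are $R$-modules. By the Hurewicz theorem, $\Aug(A')$ is $e$-connective and $H_eh'$ is bijective. The claim now follows from Lemma \ref{lem:T}(2) and Corollary \ref{cor:close}.

Let $M$ be any $\Fin$-module with free values. By the K\"unneth theorem, the map $M\otimes\Aug(A)\to M\otimes T\Aug(A)$ is close, and its target is $e$-connective. So $T(M\otimes\Aug(A))$ is $e$-connective. As $R[G']$ is objectwise free over $R[A]$, the bar complex with terms
\[
R[G']\otimes R[A]^{\otimes s}\otimes\Aug(A)\qquad(s\ge0)
\]
resolves $K$. Hence $TK$ is $e$-connective. The surjectivity follows from \eqref{eq:h} and the claim.
\end{proof}

\begin{Corollary}\label{cor:tower}
Let $G_{c'}\to\dots\to G_c$ be a finite tower of central extensions of reduced functors, with kernels $A_m=\ker(G_m\to G_{m-1})$. Let $K=\ker(R[G_{c'}]\to R[G_c])$. If every $T(R\otimes A_m)$ is $e$-connective, then so is $TK$. If moreover $c<m_0\le c'$ and $T(R\otimes A_m)$ is acyclic for $c<m<m_0$, then $H_eTK$ surjects onto $H_eT(R\otimes A_{m_0})$.
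\end{Corollary}
\begin{proof}
Write $K(x,y)=\ker(R[G_x]\to R[G_y])$. For $x\ge y\ge z$ there is an exact sequence
\begin{equation}\label{eq:tower}
0\to K(x,y)\to K(x,z)\to K(y,z)\to0 .
\end{equation}
By Proposition \ref{prop:central} and induction, every $TK(x,y)$ is $e$-connective. Under the additional hypothesis, the same argument shows that $TK(m_0-1,c)$ is acyclic. Therefore
\[
H_eTK(c',c)\twoheadrightarrow H_eTK(m_0,c)\cong H_eTK(m_0,m_0-1)\twoheadrightarrow H_eT(R\otimes A_{m_0}).\qedhere
\]
\end{proof}

\section{Lie powers}\label{sec:lie}

This section computes the input to Corollary \ref{cor:tower} for the lower central series. Let $R=\Z_{(p)}$. Write $L^mV$ for the degree $m$ part of the free Lie algebra on a free $R$-module $V$, and put $\mathsf L^m(Y)=L^m\tilde R[Y]$.

\begin{prop}\label{prop:lie}
The complex $T\mathsf L^m$ is acyclic unless $m=jp^r$ with $1\le j\le d$ and $r\ge0$. In that case $\conn T\mathsf L^m=(2p-3)r$ for the least such $r$.
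\end{prop}

We need the following part of the classical computation of the derived functors of $L^s$; see \cite{six,Schl} and \cite[Section 5]{Mik}.

\begin{Lemma}\label{lem:stable}
Let $V$ be a simplicial $R$-module, free of finite rank in each degree, whose homotopy is $R$ concentrated in degree $\nu\ge2$.
\begin{enumerate}
\item If $s$ is not a power of $p$, then $L^sV$ is $2\nu$-connective.
\item If $s=p^r$ with $r\geq 0$ and $\nu\ge(2p-3)r+2$, then $\conn L^sV=\nu+(2p-3)r$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $U$ be a $u$-connective simplicial free $R$-module, with $u\ge2$. It is homotopy equivalent to one that vanishes below degree $u$. Hence any functor sending $0$ to $0$ takes $U$ to a $u$-connective simplicial module. Also $U\simeq U'[1]$, with $U'$ free and zero below degree $u-1$. The d\'ecalage theorem \cite[I.4.3.2.1]{Ill} gives $\pi_i\Lambda^tU\cong\pi_{i-t}\Div^tU'$, where $\Div^t$ is the divided power. We record three facts.
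\begin{enumerate}
\item[(a)] $\Lambda^tU$ is $(u+t-1)$-connective, by d\'ecalage.
\item[(b)] $\pi_{u+p-1}\Lambda^pU$ surjects onto $(\pi_uU)/p$. Indeed, there is a natural surjection $\Div^pU'\to U'/p$ sending the $p$-th divided power of $x$ to $x$. It is onto on $\pi_{u-1}$, because both sides vanish in lower degrees.
\item[(c)] If $t$ is not a power of $p$, then $\Lambda^tU$ is $2u$-connective. Indeed, $\binom tb$ is a unit for some $0<b<t$, so $\Lambda^tU$ is a retract of $\Lambda^bU\otimes\Lambda^{t-b}U$.
\end{enumerate}

We induct on $s$, the case $s=1$ being clear. For $s\ge2$, the weight $s$ part of the Chevalley--Eilenberg complex of the free Lie algebra is exact \cite[Section 2]{IRS}. It gives a natural resolution of $L^sV$ whose term in position $t-2$, for $2\le t\le s$, is
\[
\bigoplus_{\sum t_i=t,\ \sum it_i=s}\ \bigotimes_i\Lambda^{t_i}(L^iV).
\]
A summand with at least two nonzero $t_i$ is $2\nu$-connective. The remaining summands are the $\Lambda^t(L^{s/t}V)$ with $t\mid s$. If $s$ is not a power of $p$, then one of $t$ and $s/t$ is not a power of $p$. So (1) follows from (c) and induction.

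Now let $s=p^r$, and put $\sigma=\nu+(2p-3)r\le2\nu-2$. By (a) and induction, the summand with $t=p^b$ contributes to the spectral sequence of the resolution only in total degrees at least
\[
\nu+(2p-3)(r-b)+2p^b-3 .
\]
This number is $\sigma$ for $b=1$, and at least $\sigma+2$ for $b\ge2$. So only the summand $\Lambda^p(L^{s/p}V)$ contributes in total degrees at most $\sigma+1$. It follows that $L^sV$ is $\sigma$-connective. By (b), $\pi_\sigma L^sV$ surjects onto the reduction mod $p$ of the lowest nonzero homotopy group of $L^{s/p}V$. This reduction is nonzero by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lie}]
We use the basic commutator decomposition of a free Lie algebra (\cite{Schl}; see also \cite[Section 2]{Mik}). For free modules $V_1,\dots,V_j$ it gives a natural isomorphism
\[
\cre_jL^m(V_1,\dots,V_j)\cong\bigoplus_wL^{m/|w|}(V_w).
\]
Here $w$ runs over the basic commutators in $j$ letters which involve every letter and whose length $|w|$ divides $m$. The module $V_w$ is the tensor product with one factor $V_i$ for each occurrence of the letter $i$.

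Take $V_i=\tilde R[S^n]$ with $n$ large. Then $V_w$ has homotopy $R$ concentrated in degree $|w|n$. The terms with $|w|>j$ are $(j+1)n$-connective. There are $(j-1)!$ terms with $|w|=j$ if $j\mid m$, and none otherwise. By Lemma \ref{lem:stable}, $\conn\partial_j^n\mathsf L^m=(2p-3)r$ if $m=jp^r$, and $\partial_j^n\mathsf L^m$ is $n$-connective if $m/j$ is not a power of $p$. Since $n$ can be arbitrarily large, Lemma \ref{lem:detect} gives the result.
\end{proof}

\section{Polynomial $\Nil_c$-modules}\label{sec:nil}

Here we prove Theorem \ref{thm:A} and draw some consequences. Until stated otherwise, $1\le d\le c<c'\le\infty$ and $\xi:\Nil_{c'}\to\Nil_c$. Put $e_p=(2p-3)r_p$, which is positive.

\subsection{The connectivity of the kernel}
For $Y\in\Fin$, let $F[Y]$ be the free group on $Y\smallsetminus\{\ast\}$. Fix an object $X$ of rank $\rho\ge1$, and put
\[
G_m(Y)=\big(F[Y]/\gamma_{m+1}F[Y]\big)^{\times\rho},\qquad G_\infty(Y)=F[Y]^{\times\rho},\qquad K(x,y)=\ker(\Z[G_x]\to\Z[G_y]).
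\]
The free functor $\Fin\to\Nil_{c'}$ preserves finite coproducts and is essentially surjective. Along it, $TK_X$ restricts to $\kk\otimes TK(c',c)$. The terms of $TK(c',c)$ take free abelian values.

\begin{Lemma}\label{lem:local}
If $c'<m_p$, then $\Z_{(p)}\otimes TK(c',c)$ is acyclic. If $c'\ge m_p$, then it is $e_p$-connective, and some value of its homology in degree $e_p$ surjects onto $\Z/p$.
\end{Lemma}
\begin{proof}
Suppose first that $c'$ is finite. By the Magnus--Witt theorem, the central kernel $A_m$ of $G_m\to G_{m-1}$ satisfies $\Z_{(p)}\otimes A_m\cong(\mathsf L^m)^{\oplus\rho}$. If $m=jp^r>c$ with $j\le d$, then $r\ge r_p$, and hence $m\ge m_p$. Also $m_p=jp^{r_p}$ with $j\le d$, because $dp^{r_p}>c$. By Proposition \ref{prop:lie}, the complex $T\mathsf L^m$ is therefore acyclic for $c<m<m_p$, is $e_p$-connective for all $m>c$, and has $\conn T\mathsf L^{m_p}=e_p$. Its homology takes finitely generated values. Corollary \ref{cor:tower} gives the assertion.

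For $c'=\infty$ we use Curtis's theorem \cite{Cur}: if $G$ is a connected free simplicial group, then $\gamma_bG$ is $\lceil\log_2b\rceil$-connected. Put $n=e_p$, and choose a finite $b\ge m_p$ with $\log_2(b+1)\ge(d+1)n$. For an $n$-bouquet $W$, the theorem applies to $F[W]$. So the kernel of $G_\infty(W)\to G_b(W)$ is $(d+1)n$-connected, and $K(\infty,b)(W)$ is $(d+1)n$-connective. By Lemma \ref{lem:detect}, $TK(\infty,b)$ is $e_p$-connective. The assertion follows from the finite case and the sequence \eqref{eq:tower} for $(\infty,b,c)$.
\end{proof}

The theorem of Djament, Pirashvili and Vespa states that the inclusion of the $\mathbf F$-modules of degree at most $d$ into all $\mathbf F$-modules induces isomorphisms on all Ext groups. See \cite[Th\'eor\`eme 1]{DPV}, and Section 3 there for an arbitrary ground ring. We use it in the following form.

\begin{Lemma}\label{lem:DPV}
$H_iTP^{\mathbf F}_X=0$ for $i>0$.
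\end{Lemma}
\begin{proof}
Let $J$ be the kernel of $P_X^{\mathbf F}\to Q_dP_X^{\mathbf F}$. The target is projective among modules of degree at most $d$. By the theorem just quoted, $\Ext^\ast_{\mathbf F}(J,N)=0$ whenever $\deg N\le d$. If $TJ$ were not acyclic, taking $N$ to be its lowest nonzero homology would contradict Lemma \ref{lem:T}(3). So $TP^{\mathbf F}_X\simeq TQ_dP^{\mathbf F}_X=Q_dP_X^{\mathbf F}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We first show that $e_d(\xi)$ is the number $e$ of \eqref{eq:e}. Let $\mm$ be a maximal ideal of $\kk$, and consider $\kk_{\mm}\otimes TK(c',c)$.

If $\kk/\mm$ has characteristic $p>0$, then $\kk_{\mm}$ is a $\Z_{(p)}$-algebra with $\kk_{\mm}/p\ne0$. By Lemma \ref{lem:local} and the universal coefficient theorem, the complex is acyclic if $c'<m_p$. Otherwise its lowest homology is in degree $e_p$. If $\kk/\mm$ has characteristic $0$, then $\kk_{\mm}$ is a $\Z_{(p)}$-algebra for every $p$. The complex is then $(2p-3)$-connective for every $p$, hence acyclic. The positive residue characteristics of $\kk$ are exactly the primes that are not invertible in $\kk$. Thus $e_d(\xi)=e$.

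We have $d\in\Gamma(\xi)$ by \eqref{eq:kim1}, so Theorem \ref{thm:crit}(1) proves part (2). It also proves part (1) when $e=\infty$. For finite $e$, by Theorem \ref{thm:crit}(2), it remains to show that
\[
\iota:H_e(\kk_{\mm}\otimes TK(c',c))\longrightarrow H_eT\kk_{\mm}[G_{c'}]
\]
is zero for every $\mm$. If its source is nonzero, then $\kk/\mm$ has characteristic $p>0$ and $e=e_p$. The number $r_p$ does not decrease when $c$ increases. So $\kk_{\mm}\otimes TK(\infty,c')$ is $e$-connective: this is Lemma \ref{lem:local} if $c'$ is finite, and the complex is zero if $c'=\infty$. By \eqref{eq:tower}, the map
\[
H_e(\kk_{\mm}\otimes TK(\infty,c))\longrightarrow H_e(\kk_{\mm}\otimes TK(c',c))
\]
is surjective. Its composite with $\iota$ factors through $H_eT\kk_{\mm}[G_\infty]$, which is zero by Lemma \ref{lem:DPV}. Hence $\iota=0$.

Finally, let $d>c$. Consider the $\Nil_{c'}$-module $E(G)=\kk[G]/\Aug(G)^{c+2}$, and the $\Nil_c$-module $M$ given by the same formula. Both have degree at most $c+1$. The kernel of $E\to\xi^\ast M$ lies in $\Aug^{c+1}/\Aug^{c+2}$, which is a quotient of $(\kk\otimes G_{\mathrm{ab}})^{\otimes(c+1)}$. So this kernel is $\xi^\ast N$ for an $\Nil_c$-module $N$ of degree at most $c+1$. Let $v=[x_1,\dots,x_{c+1}]$ be the left-normed commutator of distinct generators. By the Magnus expansion, $v-1$ is nonzero in $E$. But the morphism $\Z\to G$ given by $v$ becomes trivial in $\Nil_c$. So $E$ does not come from $\Nil_c$, and its extension class is not in the image of $\theta^1(M,N)$.

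The statements for $\xi^{\op}$ follow from Lemma \ref{lem:dual}. \qed

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor:Z}]
If $d>c$, both conditions fail. Let $d\le c$. For every prime $p$ we have $2^{e_p}\ge p^{r_p}>c/d$, so $e_p\ge r_2=e_2$. Hence $e+1=\lfloor\log_2(c/d)\rfloor+2$, and Theorem \ref{thm:A}(1) applies.
\end{proof}

We also find how far the theorem of \cite{DPV} extends to nilpotent groups when $d\le c$.

\begin{Corollary}
Let $d\le c$, and let $e$ be given by \eqref{eq:e} with $c'=\infty$. The inclusion of the $\Nil_c$-modules of degree at most $d$ into all $\Nil_c$-modules is bijective on $\Ext^i$ for $i\le e+1$. If $e<\infty$, it is not always surjective on $\Ext^{e+2}$.
\end{Corollary}
\begin{proof}
The composite of the induced map with $\theta^i$ is bijective, by \eqref{eq:kim1} and \cite{DPV}. Apply Theorem \ref{thm:A}(1).
\end{proof}

\begin{Example}
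Let $\kk=\mathbb F_p$ and $\mathfrak a(G)=\mathbb F_p\otimes G_{\mathrm{ab}}$. Every module of degree at most $1$ is a sum of a constant module and copies of $\mathfrak a$. So the least $i>0$ with $\Ext^i_{\Nil_c}(\mathfrak a,\mathfrak a)\ne0$ is
\[
i=(2p-3)(\lfloor\log_pc\rfloor+1)+2 .
\]
For $c=1$ this is $2p-1$, in agreement with the known Mac Lane cohomology of $\Z$ with coefficients in $\mathbb F_p$.
\end{Example}

\section{Polynomial $\Nil_{c,p}$-modules}\label{sec:mod}

It remains to prove Theorems \ref{thm:B} and \ref{thm:C}. We use two results of Lazard \cite{Laz}; see also \cite{Pas}. The first is the formula
\begin{equation}\label{eq:lazard}
D_{m,p}(G)=\prod_{ip^j\ge m}\gamma_i(G)^{p^j}.
\end{equation}
The second is that, for a free group $F$, the sum $\bigoplus_mD_{m,p}(F)/D_{m+1,p}(F)$ is naturally the free restricted Lie algebra on $\mathbb F_p\otimes F_{\mathrm{ab}}$.

\subsection{Proof of Theorem \ref{thm:B}}\label{sec:gamma}
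By \cite[Theorems 4 and 5.13, Corollary 5.14]{Kim}, $d\in\Gamma(\xi)$ if and only if the kernel of $\kk[G^{\times\rho}]\to\kk[\xi(G)^{\times\rho}]$ lies in $\Aug(G^{\times\rho})^{d+1}$, for every object $G$ of the source and every $\rho$. This kernel is generated by the elements $u-1$ with $u$ in one of the factors. Thus
\begin{equation}\label{eq:dimcrit}
d\in\Gamma(\xi)\iff u-1\in\Aug(G)^{d+1}\ \text{ for all $G$ and all }u\in\ker(G\to\xi(G)).
\end{equation}
It suffices to test generators $u$ of the kernel. For $a\ge1$, $i\ge1$ and $j\ge0$, put
\[
w(i,j)=ip^{l},\qquad l=\max(j-a+1,0).
\]

\begin{Lemma}\label{lem:order}
Let $a\ge1$ and $w=w(i,j)$.
\begin{enumerate}
\item Suppose that $a=\infty$ or $p^a\kk=0$. For every group $G$ and $v\in\gamma_i(G)$, we have $v^{p^j}-1\in\Aug(G)^w$.
\item Let $F$ be free on $x_1,\dots,x_i$, and let $v=[x_1,\dots,x_i]$. Let $G$ be $F/\gamma_{c'+1}(F)$ with $i\le c'$, or $F/D_{c'+1,p}(F)$ with $ip^j\le c'$. Then $v^{p^j}-1\notin\Aug(G)^{w+1}$.
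\end{enumerate}
\end{Lemma}
\begin{proof}
(1) We have $v-1\in\Aug(G)^i$ and
\begin{equation}\label{eq:binom}
v^{p^j}-1=\sum_{t\ge1}\binom{p^j}{t}(v-1)^t .
\end{equation}
A nonzero coefficient requires $j-v_p(t)<a$, and hence $t\ge p^l$.

(2) Let $\varphi$ be the representation of $F$ on $\Z^{i+1}$ given by $x_s\mapsto1+E_{s,s+1}$. Let $z(g)$ be the upper right entry of $\varphi(g)$. Then $\varphi(v)=1+E_{1,i+1}$, so $z(v^{p^j})=p^j$. Define
\[
f:F\to\Z,\qquad f(g)=\binom{z(g)}{p^l}.
\]
The function $z^t$ is a matrix coefficient of $\varphi^{\otimes t}$, on which the $(it+1)$-st power of the augmentation ideal acts as zero. Since $f$ is a rational combination of the $z^t$ with $t\le p^l$, its linear extension kills the $(w+1)$-st power of the augmentation ideal of $\Z[F]$. On the other hand, $f(v^{p^j})-f(1)=\binom{p^j}{p^l}$ has valuation $j-l<a$. It is therefore nonzero in $\kk/p^{j-l+1}\kk$. So it is enough to show that $f$ modulo $p^{j-l+1}$ factors through $G$.

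In the first case this holds because $\varphi(F)$ has class $i\le c'$. In the second case put $m=ip^j$. Let $J$ consist of the strictly upper triangular matrices whose $s$-th superdiagonal is divisible by the least power $p^b$, $b\geq0$, with $sp^b>m$, for every $s$. This is an ideal in the ring of upper triangular integer matrices.

Let $g\in\gamma_{i'}(F)$ with $i'p^{j'}>m$. The matrix $(\varphi(g)-1)^t$ is supported on the superdiagonals $s\ge i't$, and for these $sp^{j'-v_p(t)}\ge i'p^{j'}>m$. So $\varphi(g)^{p^{j'}}\in1+J$, by the expansion \eqref{eq:binom}. By \eqref{eq:lazard}, $\varphi$ modulo $J$ factors through $F/D_{m+1,p}(F)$, and hence through $G$. In particular, $z$ modulo $p^{j+1}$ factors through $G$. Vandermonde's identity gives
\[
\binom{z+p^{j+1}}{p^l}\equiv\binom z{p^l}\pmod{p^{j-l+1}},
\]
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
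(1) Suppose that $\operatorname{char}\kk$ is not a power of $p$. Take $G$ infinite cyclic on $x$, and $u=x^{p^r}$ with $p^r>c$. The class of $u-1$ in $\Aug(G)/\Aug(G)^2=\kk$ is $p^r\ne0$. So $\Gamma(\xi)=\{0\}$ by \eqref{eq:dimcrit}.

Now let $\operatorname{char}\kk=p^a$. By \eqref{eq:lazard}, the kernel in \eqref{eq:dimcrit} is generated by the $v^{p^j}$ with $v\in\gamma_i(G)$, $i\le c'$ and $ip^j>c$. Lemma \ref{lem:order} gives $\Gamma(\xi)=[\delta-1]$, where
\[
\delta=\min\{w(i,j)\mid i\le c',\ ip^j>c\}.
\]
If $a=1$, then $w(i,j)=ip^j$. For $c'>c$ we get $\delta=c+1$. For $c'=c$ we must have $j\ge1$, and the minimum $p(\lfloor c/p\rfloor+1)$ is attained at $j=1$, $i=\lfloor c/p\rfloor+1\le c$. If $a\ge2$, then $w(i,j)\ge ip^{j-a+1}>c/p^{a-1}$. The value $\lfloor c/p^{a-1}\rfloor+1$ is attained at $j=a-1$, $i=\lfloor c/p^{a-1}\rfloor+1\le c$.

(2) Here $G$ is a finite $p$-group. If $p$ is invertible, then $\Aug(G)/\Aug(G)^2=\kk\otimes G_{\mathrm{ab}}=0$, so $\Gamma(\xi)=\mathbb N$. If $1\le a<\infty$, then $p^a\kk$ is generated by an idempotent, and $\kk\cong\kk/p^a\times\kk[1/p]$. The second factor imposes no condition in \eqref{eq:dimcrit}. So we may assume that $a\geq1$, and that $p^a\kk=0$ or $a=\infty$.

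The kernel is generated by the $v^{p^j}$ with $v\in\gamma_i(G)$ and $c<ip^j\le c'$. By Lemma \ref{lem:order}, $d\in\Gamma(\xi)$ if and only if $d<w(i,j)$ for all these pairs. For fixed $m=ip^j$, we have $w(i,j)=m/p^{\min(j,a-1)}$. Its least value is $m/\gcd(m,p^{a-1})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}\label{sec:modext}
By Theorem \ref{thm:crit} and Lemma \ref{lem:dual}, it suffices to prove that $e_d(\xi)=\infty$ in case (1) and $e_d(\xi)=0$ in case (2).

First let $\xi:\Nil_{c'}\to\Nil_{c,p}$, and let $X$ have rank one. Write $H=\ker(G\to\xi(G))$. The image of $H$ in $G_{\mathrm{ab}}$ is $p^rG_{\mathrm{ab}}$, where $p^r$ is the least power of $p$ greater than $c$. As $G_{\mathrm{ab}}$ is torsion-free, this image is naturally isomorphic to $G_{\mathrm{ab}}$. We obtain natural surjections
\[
K_X(G)=\kk[G]\otimes_{\kk[H]}\Aug(H)\twoheadrightarrow\kk\otimes H_{\mathrm{ab}}\twoheadrightarrow\kk\otimes G_{\mathrm{ab}} .
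\]
The last functor is nonzero and has degree one. So $Q_dK_X\ne0$, and $e_d(\xi)=0$.

Now let $\xi:\Nil_{c',p}\to\Nil_{c,p}$. Restrict to $\Fin$ as in Section \ref{sec:nil}, and apply Corollary \ref{cor:tower} to the groups $(F[Y]/D_{m+1,p}F[Y])^{\times\rho}$ for $c\le m\le c'$. The central kernels $A_m$ are killed by $p$. So $TK_X$ is acyclic after inverting $p$, which settles the case $a=0$.

It remains to work over $R=\Z_{(p)}$, with $a\ge1$. Filter the degree $m$ part of the free restricted Lie algebra by letting the $j$-th term be spanned by the $p^{j'}$-th powers of ordinary Lie elements, for $j'\le j$. This filtration is natural. It gives a filtration of $A_m$ with successive quotients
\[
(\mathsf L^{m/p^j}/p)^{\oplus\rho},\qquad0\le j\le v_p(m).
\]
Let $m^\circ=m/\gcd(m,p^\infty)$. If $m^\circ>d$, then $TA_m$ is acyclic by Proposition \ref{prop:lie}. If this holds for all $c<m\le c'$, Corollary \ref{cor:tower} gives $e_d(\xi)=\infty$.

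Otherwise, let $m$ be the least integer in this range with $m^\circ\le d$. The last quotient $(\mathsf L^{m^\circ}/p)^{\oplus\rho}$ of $A_m$ is nonzero and has degree at most $d$. So $H_0TA_m$ is nonzero and is killed by $p$. By Corollary \ref{cor:tower}, some value of $H_0TK$ surjects onto $\Z/p$. Hence some value of $H_0TK_X$ surjects onto $\kk/p\ne0$, and $e_d(\xi)=0$. \qed

\end{document}
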